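\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Rigidity with minimal horospheres]{Rigidity of closed manifolds with smoothly varying minimal horospheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Riemannian manifold without conjugate points has minimal horospheres if all Busemann functions on its universal cover are harmonic. Closed manifolds with this property are conjectured to be flat. We prove this in every odd dimension, provided that the horospherical foliation is smooth. In even dimensions we reach the same conclusion if, in addition, the stable Jacobi fields are bounded along a single closed geodesic. Nothing is assumed about curvature, focal points or the fundamental group. The odd-dimensional proof uses exact plane waves to build local dilation operators, and these force the heat trace of the universal cover to be a finite sum of powers.
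\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

\subsection{Background}

Let $M$ be a closed connected smooth Riemannian manifold of dimension $n\ge2$ without conjugate points. Write $M=X/\Gamma$, where $X$ is the universal cover. If $v\in SX$ is a unit vector and $c_v$ is its geodesic, the Busemann function of $v$ is
\[
b_v(x)=\lim_{t\to\infty}\big(t-d(x,c_v(t))\big).
\]
With this sign convention, $b_v$ increases along $c_v$. Its level sets are the horospheres. One calls $M$ \emph{asymptotically harmonic} if there is a constant $h\ge 0$ with $\Delta b_v=-h$ for every $v$, where $\Delta=\operatorname{div}\nabla$. This condition arose in Ledrappier's comparison of harmonic and Bowen--Margulis measures \cite{Led90}.

The basic conjecture is that a closed asymptotically harmonic manifold is flat or locally symmetric of rank one, see \cite[Section 1.2]{Zi12}. In negative curvature this follows from \cite{FL92,BFL92,BCG95}. That proof has two parts. One first shows that the horospherical foliation is smooth, and then classifies the manifolds with a smooth foliation. Zimmer \cite{Zi12} proved the conjecture when $M$ has no focal points, when $X$ is Gromov hyperbolic, and when $X$ has purely exponential volume growth. All of these arguments produce an Anosov geodesic flow in the non-flat case.

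The constant $h$ equals the volume entropy of $X$ \cite{Zi12}. Thus the case $h=0$ of \emph{minimal horospheres} is out of reach of hyperbolic dynamics, and here the conjecture says that $M$ is flat. This is known for harmonic manifolds \cite{RS02}, in dimensions $n\le3$ \cite{KPS23}, and in the absence of focal points, where the Hessian of $b_v$ is semidefinite and traceless. The preprint \cite{Sh17} announces flatness in all dimensions. The later article \cite{KPS23}, which has an author in common with it, obtains flatness only for $n=3$ and for some special classes. We make no use of \cite{Sh17}.

The problem is a special case of a question going back to Avez \cite{Av70}: must a closed manifold without conjugate points be flat if its fundamental group has subexponential growth? The answer is yes for tori, by Burago and Ivanov \cite{BI94}, and more generally for groups of polynomial growth, by Lebedeva \cite{Le05} (see also \cite{CS86}). What has to be excluded is therefore intermediate growth.

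In this article we exclude it for minimal horospheres in all odd dimensions, assuming that the horospherical foliation is smooth. This is a counterpart for $h=0$ of the second part of the proof in negative curvature. We also give a criterion that applies in even dimensions.

\subsection{Main results}

Throughout we assume that
\begin{equation}\label{a1}
\Delta b_v=0\text{ in the sense of distributions, for every }v\in SX.
\end{equation}
Each $b_v$ is then smooth. For $v\in S_xX$ let $U(v)$ be the Hessian of $b_v$ at $x$, regarded as an endomorphism of $T_xX$. It describes the tangent space at $v$ of the horospherical foliation, and it descends to $SM$. Our second assumption is that
\begin{equation}\label{a2}
v\mapsto U(v)\text{ is }C^\infty\text{ on }SM.
\end{equation}

\begin{Theorem}\label{thm_odd}
Let $M$ be a closed manifold without conjugate points satisfying \eqref{a1}--\eqref{a2}. If $\dim M$ is odd, then $M$ is flat.
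\end{Theorem}

By a \emph{stable Jacobi field} along a unit speed geodesic $c$ we mean a normal vector field with $J'=U(\dot c)J$.

\begin{Theorem}\label{thm_closed}
Let $M$ be a closed manifold without conjugate points satisfying \eqref{a1}--\eqref{a2}, of any dimension. Suppose that there is one closed geodesic along which all stable Jacobi fields are bounded for $t\ge0$. Then $M$ is flat.
\end{Theorem}

These results fall short of the full conjecture for $h=0$ in two respects. Condition \eqref{a1} implies that $U$ is continuous (see \cite{Zi12}), but we do not prove that it implies \eqref{a2}. Moreover, in even dimensions we have not removed the hypothesis on a closed geodesic.

\subsection{Methods}

By \eqref{a1} and the eikonal equation $|\nabla b_v|=1$, the plane waves $e^{ikb_v}$ are exact eigenfunctions:
\begin{equation}\label{eq_plane}
-\Delta e^{ikb_v}=k^2e^{ikb_v}.
\end{equation}
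The proof of Theorem \ref{thm_odd} has four steps.
\begin{enumerate}
\item[1.] We realize the frequency dilation $k\p_k$ of plane waves by pseudodifferential operators. These depend on a base point in $X$, so on $M$ they exist only locally.
\item[2.] A \v Cech argument with these operators shows that the positive powers of $\sqrt{-\Delta}$ on $M$ are sums of commutators.
\item[3.] It follows that all but finitely many heat invariants vanish. Since the metric is real-analytic, this determines the form of the heat trace of $X$ for all times.
\item[4.] The large time behavior of the heat trace gives polynomial growth of $\Gamma$.
\end{enumerate}

The first two steps yield the following statement, in which $\res$ is the noncommutative residue and the dimension is arbitrary.

\begin{Theorem}\label{thm_res}
If \eqref{a1}--\eqref{a2} hold, then $\res\big((-\Delta_M)^{l/2}\big)=0$ for every integer $l\ge1$.
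\end{Theorem}

Let $p_t$ be the heat kernel of $X$, let $D$ be a bounded fundamental domain for $\Gamma$, and put $\Theta(t)=\int_Dp_t(x,x)\,d\!\vol(x)$. The third step is an integrated form of Huygens' principle.

\begin{Theorem}\label{thm_heat}
If \eqref{a1}--\eqref{a2} hold and $n$ is odd, then $\Theta$ is a finite linear combination of the functions $t^{-j-1/2}$, $j\ge0$, on all of $(0,\infty)$.
\end{Theorem}

The proof of Theorem \ref{thm_closed} is different. We use a Busemann function and its derivatives with respect to the direction as harmonic coordinates on $X$. The next result implies that these coordinates preserve volume up to a constant factor.

\begin{Theorem}\label{thm_measure}
If \eqref{a1}--\eqref{a2} hold, then for all $x,y\in X$ the map $S_xX\to S_yX$, $v\mapsto\nabla b_v(y)$, preserves the round measures.
\end{Theorem}

For the direction of the given closed geodesic we show that the coordinates are global and that their gradients are controlled on average. Cutoff functions in these coordinates then give polynomial growth.

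Several ingredients have precedents. Plane waves with finite expansions are used to establish Huygens' principle for Schr\"odinger operators on $\R^n$ in \cite{CFV99}. Descent through a \v Cech complex is a standard tool in algebraic index theory \cite{NT95}. The use of subexponential growth in Theorem \ref{thm_measure} is of the same kind as in the vanishing theorems for secondary classes of foliations \cite{HK87}. Phases that solve both the eikonal and the wave equation serve as coordinates in a Lorentzian inverse problem in \cite{ORS24}.

\subsection*{Organization}

Section \ref{sec_prelim} collects facts on Busemann functions and growth. Theorems \ref{thm_res}, \ref{thm_heat} and \ref{thm_measure} are proved in Sections \ref{sec_pw}, \ref{sec_wave} and \ref{sec_coord}, respectively. Section \ref{sec_proofs} completes the proofs of the main results. Two auxiliary statements are proved in Appendix \ref{sec_app}.

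\section{Busemann functions and growth}\label{sec_prelim}

From now on \eqref{a1}--\eqref{a2} are in force. Recall that any two points of $X$ are joined by a unique geodesic, and that all geodesics of $X$ minimize length.

\subsection{The family of Busemann functions}

Each $b_v$ is $1$-Lipschitz and increases at unit rate along some ray from every point. Hence $|\nabla b_v|=1$, and the gradient lines of $b_v$ are geodesics. There is a converse.

\begin{Lemma}\label{lem_unique}
If $u$ is harmonic on $X$ and $|\nabla u|=1$, then $u=u(x)+b_{\nabla u(x)}$ for every $x\in X$.
\end{Lemma}

\begin{proof}
Let $v=\nabla u(x)$. The gradient line of $u$ through $x$ is $c_v$, so
\[
u(y)\ge u(c_v(t))-d(y,c_v(t))=u(x)+t-d(y,c_v(t)).
\]
Thus the harmonic function $u-u(x)-b_v$ is nonnegative. It vanishes at $x$, and hence everywhere.
\end{proof}

Fix $o\in X$ and write $S=S_oX$. By the lemma, the functions $b_\xi$ with $\xi\in S$ are exactly the harmonic functions with unit gradient that vanish at $o$.

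\begin{Lemma}\label{lem_smooth}
The map $X\times S\to SX$, $(x,\xi)\mapsto\nabla b_\xi(x)$, is a diffeomorphism, and $b_\xi(x)$ is smooth in $(x,\xi)$. For each $\gamma\in\Gamma$ there are a diffeomorphism $\theta$ of $S$ and a function $\beta\in C^\infty(S)$ such that
\begin{equation}\label{eq_equiv}
b_\xi(\gamma x)=b_{\theta(\xi)}(x)+\beta(\xi).
\end{equation}
\end{Lemma}

\begin{proof}
By Lemma \ref{lem_unique}, along a smooth path $x(t)$ the vector $v(t)=\nabla b_\xi(x(t))$ solves $Dv/dt=U(v)\dot x$. By \eqref{a2} this is a smooth differential equation on a bundle with compact fibers. Solving it along the geodesic from $o$ to $x$ shows that our map is smooth, and solving it in the opposite direction gives a smooth inverse. Integration of the gradient shows that $b$ is smooth. Finally, \eqref{eq_equiv} is Lemma \ref{lem_unique} applied to $b_\xi\circ\gamma$, with $\theta(\xi)=d\gamma^{-1}(\nabla b_\xi(\gamma o))$ and $\beta(\xi)=b_\xi(\gamma o)$.
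\end{proof}

The following fact is proved in Appendix \ref{sec_app}.

\begin{Proposition}\label{prop_analytic}
The metric is real-analytic in harmonic coordinates.
\end{Proposition}

\subsection{Growth}

Fix a finite symmetric generating set of $\Gamma$, and let $\Gamma_r$ be the ball of radius $r$ about the identity in the word metric. We quote the known results that we need.

\begin{Proposition}\label{prop_known}
\begin{enumerate}
\item[(a)] The volume of balls in $X$ grows subexponentially.
\item[(b)] Every bounded harmonic function on $X$ is constant.
\item[(c)] If there are $C,d>0$ such that $|\Gamma_r|\le Cr^d$ for arbitrarily large values of $r$, then $M$ is flat.
\end{enumerate}
\end{Proposition}

\begin{proof}
Part (a) is the equality of $h$ and the volume entropy \cite[Section 2]{Zi12}. Part (b) holds on every regular cover of a closed manifold that has subexponential growth \cite{Ka86}. In (c), the group $\Gamma$ is virtually nilpotent by Gromov's theorem \cite{Gr81} in the form given in \cite{DW84}, so it has polynomial growth. By \cite{Le05}, a closed manifold without conjugate points whose fundamental group has polynomial growth is finitely covered by a flat torus.
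\end{proof}

We will verify the hypothesis of (c) through a standard inequality of Nash type, compare \cite{CSC93}. Its proof is recalled in Appendix \ref{sec_app}.

\begin{Lemma}\label{lem_nash}
There is $C>0$ such that
\[
\|u\|_{L^2}^2\le Cr^2\|\nabla u\|_{L^2}^2+C|\Gamma_r|^{-1}\|u\|_{L^1}^2
\]
for all $r\ge1$ and all smooth $u\in L^1(X)\cap L^2(X)$.
\end{Lemma}

\section{Plane waves and dilations}\label{sec_pw}

In this section we prove Theorem \ref{thm_res}. For an open subset $W$ of $X$ or $M$, let $\cA(W)$ be the algebra of properly supported classical pseudodifferential operators of integer order on $W$, modulo smoothing operators. Elements of $\cA$ can be restricted to open subsets, and an identity between them can be checked locally. In particular each element has a support, and $\supp(PQ)\subset\supp P\cap\supp Q$. We denote by $\Lambda$ both the class of $\sqrt{-\Delta_M}$ in $\cA(M)$ and its lift to $\cA(X)$.

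\subsection{Local dilation operators}

\begin{Proposition}\label{prop_dilation}
There are an open cover $O_1,\dots,O_N$ of $M$ and elements $E_i\in\cA(O_i)$ such that
\begin{equation}\label{eq_relations}
[\Lambda,E_i]=\Lambda\ \text{ on }O_i,\qquad [E_i,E_j]=E_i-E_j\ \text{ on }O_i\cap O_j.
\end{equation}
\end{Proposition}

To construct the $E_i$ we use that an operator can be prescribed by its action on plane waves. Write $e=e^{ikb_\xi(x)}$, with $k\ge1$ and $\xi\in S$. If $P\in\cA(X)$ has order $d$ and principal symbol $p_d$, then
\begin{equation}\label{eq_symbol}
e^{-ikb_\xi}P(e^{ikb_\xi})\sim\sum_{j\ge0}k^{d-j}\sigma_j(x,\xi),\qquad \sigma_0(x,\xi)=p_d(x,db_\xi(x)),
\end{equation}
as $k\to\infty$, see \cite{Ho65}. The coefficients are smooth. The expansion is locally uniform and may be differentiated in $x$ and $\xi$. It may also be differentiated in $k$, since $\p_k^aPe=P((ib_\xi)^ae)$ has an expansion of the same type. As $db_\xi\ne0$, smoothing operators do not contribute to it.

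\begin{Lemma}\label{lem_symbol}
Every formal series $\sum_{j\ge0}k^{d-j}\sigma_j$ with $d\in\mathbb Z$ and $\sigma_j\in C^\infty(X\times S)$ arises in \eqref{eq_symbol} from exactly one $P\in\cA(X)$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem_smooth}, the map $(x,k,\xi)\mapsto k\,db_\xi(x)$ is a diffeomorphism from $X\times(0,\infty)\times S$ onto $T^*X\setminus0$. Hence the formula for $\sigma_0$ is a bijection between homogeneous symbols of degree $d$ and $C^\infty(X\times S)$. This gives uniqueness. For existence, choose an operator with the required leading term, subtract its series, repeat, and take an asymptotic sum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_dilation}]
Let $\equiv$ denote equality modulo functions that are $O(k^{-\infty})$ with all derivatives, locally uniformly. By Lemma \ref{lem_symbol} there are unique $E\in\cA(X)$ and $T_f\in\cA(X)$, for $f\in C^\infty(S)$, with
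\[
Ee\equiv ikb_\xi\,e=k\p_ke,\qquad T_fe\equiv kf(\xi)e.
\]
These operators act in $x$. They therefore commute with $\p_k$ and with multiplication by functions of $(k,\xi)$, which gives
\[
T_fT_{f'}e\equiv k^2ff'e,\qquad T_fEe\equiv k\p_k(kfe),\qquad ET_fe\equiv kf\,k\p_ke.
\]
By uniqueness,
\begin{equation}\label{eq_TE}
[T_f,T_{f'}]=0,\qquad [T_f,E]=T_f.
\end{equation}
In the same way \eqref{eq_plane} gives $T_1^2=-\Delta$. A square root of $-\Delta$ in $\cA(X)$ is determined by its principal symbol, so $T_1=\Lambda$.

For $y\in X$ let $f_y(\xi)=b_\xi(y)$ and $E_y=E-iT_{f_y}$. From \eqref{eq_TE} we get
\begin{equation}\label{eq_Ey}
[\Lambda,E_y]=\Lambda,\qquad [E_y,E_{y'}]=-iT_{f_y}+iT_{f_{y'}}=E_y-E_{y'}.
\end{equation}
The operator $E_y$ is characterized by the property that
\[
E_y(e^{iku})\equiv ik(u-u(y))e^{iku}
\]
for all harmonic $u$ with $|\nabla u|=1$. This description does not involve $o$, so each $\gamma\in\Gamma$ carries $E_y$ to $E_{\gamma y}$.

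Cover $M$ by finitely many evenly covered open sets $O_i$. Choose a sheet $\tilde O_i\subset X$ over each of them, and let $E_i$ be the image of $E_o|_{\tilde O_i}$. Near a point of $O_i\cap O_j$, the lifts of $E_i$ and $E_j$ to $\tilde O_i$ are $E_o$ and $E_{\gamma o}$ for some $\gamma\in\Gamma$. Thus \eqref{eq_relations} follows from \eqref{eq_Ey}.
\end{proof}

\subsection{From local to global commutators}

The relations \eqref{eq_relations} show that $\Lambda^l$ is a commutator on each $O_i$. That alone says nothing about its residue. The second relation is what allows us to pass to $M$.

\begin{Proposition}\label{prop_descent}
Let $E_i$ be as in Proposition \ref{prop_dilation}. Suppose that $P\in\cA(M)$ and $l>0$ satisfy $[P,E_i]=lP$ on $O_i$ for every $i$. Then
\[
P=\sum_{i=1}^N[Q_i,E_i]
\]
for some $Q_i\in\cA(M)$ with $\supp Q_i\subset O_i$.
\end{Proposition}

\begin{proof}
If $Q\in\cA(W)$ and $\supp Q\subset O_i$, let $D_iQ\in\cA(W)$ be $[Q,E_i]$ extended by zero. On elements supported in $O_i\cap O_j$, the Jacobi identity and \eqref{eq_relations} give $D_iD_j-D_jD_i=D_j-D_i$. Equivalently, for every number $p$,
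\begin{equation}\label{eq_twisted}
(D_i+p-1)(D_j+p)=(D_j+p-1)(D_i+p).
\end{equation}

Let $\epsilon_1,\dots,\epsilon_N$ be the standard basis of $\R^N$, and write $O_{i_0\dots i_p}=O_{i_0}\cap\dots\cap O_{i_p}$. For open $W\subset M$ put $\cC_0(W)=\cA(W)$. For $p\ge0$ let $\cC_{p+1}(W)$ be the span of the elements
\[
Q\,\epsilon_{i_0}\wedge\dots\wedge\epsilon_{i_p},\qquad Q\in\cA(W),\quad \supp Q\subset O_{i_0\dots i_p}.
\]
Define $\p:\cC_{p+1}(W)\to\cC_p(W)$ by
\[
\p(Q\,\epsilon_{i_0}\wedge\dots\wedge\epsilon_{i_p})=\sum_{a=0}^p(-1)^a(D_{i_a}+p)Q\;\epsilon_{i_0}\wedge\dots\wedge\widehat{\epsilon_{i_a}}\wedge\dots\wedge\epsilon_{i_p}.
\]
The terms of $\p^2$ cancel in pairs by \eqref{eq_twisted}, so $\p^2=0$.

Consider \v Cech cochains of the cover $(O_i)$ with values in $\cC_q$. A cochain of degree $-1$ is by definition an element of $\cC_q(M)$. The \v Cech differential $\delta$ commutes with $\p$, because $\p$ commutes with restrictions. For each $q$ this augmented \v Cech complex is exact. Indeed, if $(\chi_j)$ is a partition of unity subordinate to the cover, then $z\mapsto\big(\sum_j\chi_jz_{ji_1\dots i_p}\big)$ is a contracting homotopy.

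Define cochains $z^p$ of degree $p$ with values in $\cC_{p+1}$ by
\[
z^{-1}=P,\qquad z^p_{i_0\dots i_p}=P\,\epsilon_{i_0}\wedge\dots\wedge\epsilon_{i_p}\in\cC_{p+1}(O_{i_0\dots i_p}).
\]
Then $z^N=0$. Since $D_iP=lP$ on $O_i$, we have
\begin{equation}\label{eq_stair}
\p z^p=(l+p)\,\delta z^{p-1},\qquad p\ge0.
\end{equation}

We claim that for $p=N,N-1,\dots,-1$ there is a cochain $y^p$ of degree $p$ with values in $\cC_{p+2}$ such that
\[
\delta(z^p-\p y^p)=0.
\]
For $p=N$ take $y^N=0$. Suppose that $y^p$ has been found, with $p\ge0$. By exactness, $z^p-\p y^p=\delta v$ for a cochain $v$ of degree $p-1$ with values in $\cC_{p+1}$. Applying $\p$ and using \eqref{eq_stair} gives $(l+p)\delta z^{p-1}=\delta\p v$. As $l+p\neq0$, we may take $y^{p-1}=v/(l+p)$. This proves the claim.

In degree $-1$ the map $\delta$ is injective, so $P=\p y^{-1}$. Writing $y^{-1}=\sum Q_i\epsilon_i$ finishes the proof.
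\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_res}]
By \eqref{eq_relations} we have $[\Lambda^l,E_i]=l\Lambda^l$, so Proposition \ref{prop_descent} applies to $P=\Lambda^l$. If $\psi_i\in C_c^\infty(O_i)$ equals $1$ near $\supp Q_i$, then $[Q_i,E_i]=[Q_i,\psi_iE_i]$ is a commutator in $\cA(M)$. The noncommutative residue is a trace on $\cA(M)$ \cite{Wo87}, so $\res\Lambda^l=0$.
\end{proof}

\section{The wave trace of the universal cover}\label{sec_wave}

In this section $n$ is odd. Let $u_j(x,y)$ be the coefficients in the short time expansion
\[
p_t(x,y)\sim(4\pi t)^{-n/2}e^{-d(x,y)^2/4t}\sum_{j\ge0}u_j(x,y)t^j,
\]
and let $a_j=\int_Du_j(x,x)\,d\!\vol(x)$ be the heat invariants of $M$.

\begin{Lemma}\label{lem_aj}
One has $a_j=0$ for $j\ge(n+1)/2$.
\end{Lemma}

\begin{proof}
The number $\res\big((-\Delta_M)^{j-n/2}\big)$ is twice the residue of the spectral zeta function of $M$ at $n/2-j$, see \cite{Wo87}. By the Mellin transform, the latter residue is $(4\pi)^{-n/2}a_j$ divided by the value of Euler's gamma function at $n/2-j$. This value is finite since $n$ is odd. Now apply Theorem \ref{thm_res} with $l=2j-n$.
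\end{proof}

Let $L$ be the nonnegative square root of $-\Delta$ on $L^2(X)$, and let $K(t,x,y)$ be the kernel of $L^{-1}\sin(tL)$. In view of Proposition \ref{prop_analytic}, two classical results on the analytic wave equation are available.

\begin{Lemma}\label{lem_wave}
\begin{enumerate}
\item[(a)] $K$ is real-analytic on the set where $|t|\neq d(x,y)$.
\item[(b)] There are $t_0>0$ and constants $c_j$ such that for $d(x,y)<t<t_0$,
\[
K(t,x,y)=\sum_{j\ge(n-1)/2}c_j\,u_j(x,y)\big(t^2-d(x,y)^2\big)^{j-\frac{n-1}2},
\]
with uniform convergence.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The kernel solves the wave equation both in $(t,x)$ and in $(t,y)$. Its analytic wave front set therefore lies in both characteristic sets, so on it the covectors dual to $t$, $x$ and $y$ have the same nonzero length. This wave front set is invariant under the bicharacteristic flow in $(t,x)$ \cite{Ho71}. Follow one of its points back to $t=0$. There $x=y$, since $K$ is supported in $\{d(x,y)\le|t|\}$. All geodesics of $X$ minimize, so the original point satisfies $d(x,y)=|t|$.

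(b) This is Hadamard's series for the fundamental solution, which converges near the vertex when the coefficients are analytic \cite{Ha23}. For odd $n$ the terms with $j<(n-1)/2$ are supported on the cone $t=d(x,y)$. The number $t_0$ can be chosen uniformly because $M$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_heat}]
For $t>0$ let $\kappa(t)=\int_DK(t,x,x)\,d\!\vol(x)$. By Lemma \ref{lem_wave} (b) and Lemma \ref{lem_aj}, the function $\kappa$ is constant on $(0,t_0)$. By Lemma \ref{lem_wave} (a) it is real-analytic on $(0,\infty)$, so it is constant there.

Let $\mu$ be the measure on $[0,\infty)$ that assigns to a bounded Borel set the integral over $D$ of the diagonal of the corresponding spectral projection of $L$. Then
\[
\Theta(t)=\int e^{-t\lambda^2}\,d\mu(\lambda),
\]
and $\mu$ is tempered since $\Theta(t)=O(t^{-n/2})$ as $t\to0$. Consider the even distribution $W(t)=\int\cos(t\lambda)\,d\mu(\lambda)$. Its value on a test function $\phi$ is the integral over $D$ of the diagonal of the smoothing operator $\int\phi(t)\cos(tL)\,dt$. Hence $W=\kappa'=0$ on $(0,\infty)$, and $W$ is supported at the origin.

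Now $W$ is the Fourier transform of the even part of $\mu$. It follows that $d\mu=q(\lambda)\,d\lambda$ on $[0,\infty)$ for an even polynomial $q$. Inserting this into the formula for $\Theta$ proves the theorem.
\end{proof}

\begin{Remark}
For even $n$ the residues in Theorem \ref{thm_res} vanish for every metric, so they give no information on the heat invariants. Passing to $M\times S^1$ does not help, because \eqref{a2} need not hold at vectors tangent to the circle.
\end{Remark}

\section{Horospherical coordinates}\label{sec_coord}

The dimension is now arbitrary, and we write $m=n-1$.

\subsection{The volume form}

Let $\eta=(\eta^1,\dots,\eta^m)$ be local coordinates on $S$, and set
\[
s=b_\eta,\qquad w_i=\frac{\p b_\eta}{\p\eta^i},\qquad z_{ij}=\frac{\p^2b_\eta}{\p\eta^i\p\eta^j},\qquad V=\nabla b_\eta,\qquad G_{ij}=\langle\nabla w_i,\nabla w_j\rangle .
\]
Gradients are always taken in $x$. Differentiating $\Delta b_\eta=0$ and $|\nabla b_\eta|^2=1$ in $\eta$ gives
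\begin{equation}\label{eq_wz}
\Delta w_i=0,\qquad Vw_i=0,\qquad Vz_{ij}=-G_{ij}.
\end{equation}
By Lemma \ref{lem_smooth}, the vectors $\nabla w_i(x)$ form a basis of $V^\perp$, and $G(x)$ is the round metric of $S_xX$ in the coordinates $\eta$. Put $\rho=\sqrt{\det G}$. Theorem \ref{thm_measure} says that $\rho$ does not depend on $x$.

For fixed $\eta$, the functions $(s,w)$ are local coordinates near every point of $X$. We write $\p^i=\p/\p w_i$ and sum over repeated indices. In these coordinates $V=\p_s$, the inverse metric is $\p_s\otimes\p_s+G_{ij}\,\p^i\otimes\p^j$, and $d\!\vol=\rho^{-1}ds\,dw$. The equations $\Delta s=0$ and $\Delta w_j=0$ therefore read
\begin{equation}\label{eq_rho}
\p_s\rho=0,\qquad \p^iG_{ij}=G_{ij}\,\p^i\log\rho.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_measure}]
On $X\times S\cong SX$ consider the vector field
\[
Z=\nabla\log\rho+(\p^i\p^jz_{ij})\,V,
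\]
which is tangent to the leaves $X\times\{\eta\}$. We first check that it is well defined. Suppose that we change the coordinates $\eta$ and add a function of $\eta$ to $b_\eta$. On a fixed leaf, $w$ is then replaced by $Jw$ plus a constant, where $J$ is a constant invertible matrix. The matrix $z$ is replaced by $JzJ^T$ plus an affine function of $w$, and $\rho$ is multiplied by $|\det J|$. Both terms of $Z$ are unchanged. By \eqref{eq_equiv} the same computation shows that they are $\Gamma$-invariant. Thus $Z$ and the function $F=|\nabla\log\rho|^2$ descend to $SM$. In particular $Z$ is bounded and has a complete flow $\psi_t$.

By \eqref{eq_rho} we have $\nabla\log\rho=(\p^iG_{ij})\p^j$. The divergence of $Z$ with respect to $ds\,dw$ is therefore
\[
\p^j\p^iG_{ij}+\p_s\p^i\p^jz_{ij},
\]
and this vanishes by \eqref{eq_wz}. So $\psi_t$ preserves $\rho\,d\!\vol$ on each leaf, and hence it preserves the Liouville measure $\rho\,d\!\vol\,d\eta$. It also follows, using $V\rho=0$, that the Riemannian divergence of $Z$ on a leaf is $-Z\log\rho=-F$.

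Suppose that $F\not\equiv0$. By Birkhoff's theorem on $SM$, there are $\varepsilon,t_1>0$ and a set of positive Liouville measure on which
\[
\int_0^tF\circ\psi_{-\tau}\,d\tau\ge\varepsilon t\qquad\text{for all }t\ge t_1.
\]
By Fubini's theorem, this inequality holds on a bounded subset $Y$ of positive volume in some leaf, which we identify with $X$. Then $\vol(\psi_{-t}Y)\ge e^{\varepsilon t}\vol(Y)$ for $t\ge t_1$. But $\psi_{-t}Y$ lies in a ball of radius $C(1+t)$, contradicting Proposition \ref{prop_known} (a). Hence $\nabla\rho=0$.
\end{proof}

\subsection{Coordinates adapted to a closed geodesic}

Assume now the hypothesis of Theorem \ref{thm_closed}. Let $c$ be a lift of the closed geodesic, so that $\gamma c(t)=c(t+\ell)$ for some $\gamma\in\Gamma$ and $\ell>0$. Take $o=c(0)$ and $\xi=\dot c(0)$, and center the coordinates $\eta$ at $\xi$. From now on $s,w,z,V,G$ are evaluated at $\eta=0$, so they are defined on all of $X$. Let $\varphi_t$ be the flow of $V$, and let $H=\{s=0\}$. The flow identifies $X$ with $\R\times H$, so $H$ is connected.

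\begin{Lemma}\label{lem_A}
After a linear change of the coordinates $\eta$, there are an orthogonal matrix $A$ and an affine function $\alpha:\R^m\to\R$ such that
\[
s\circ\gamma=s+\ell,\qquad w\circ\gamma=Aw,\qquad G\circ\gamma=AGA^T,\qquad (\tr z)\circ\gamma=\tr z+\alpha(w).
\]
\end{Lemma}

\begin{proof}
In \eqref{eq_equiv} we have $\theta(\xi)=\xi$ and $\beta(\xi)=\ell$. Moreover $d\beta(\xi)=0$, since $\beta\le d(o,\gamma o)=\ell$. Differentiating \eqref{eq_equiv} at $\xi$ gives the first three identities with $A=d\theta(\xi)^T$. Differentiating twice shows that $z\circ\gamma-AzA^T$ is an affine function of $w$. It remains to make $A$ orthogonal.

The fields $\p^i$ commute with $V$ and are orthogonal to it, so along $c$ they are stable Jacobi fields. Their Gram matrix at $c(j\ell)$ is
\[
G(\gamma^jo)^{-1}=(A^{-j})^TG(o)^{-1}A^{-j}.
\]
By hypothesis, the matrices $A^{-j}$, $j\ge0$, are therefore bounded. Since $V\rho=0$ we have $|\det A|=1$, so their inverses are bounded too. Thus $A$ generates a bounded group and is conjugate to an orthogonal matrix.
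\end{proof}

\begin{Lemma}\label{lem_diverge}
For each $y\in H$, the smallest eigenvalue of $\int_0^RG(\varphi_ty)\,dt$ tends to infinity as $R\to\infty$.
\end{Lemma}

\begin{proof}
The map $\gamma$ commutes with $\varphi_t$, and $f=\gamma^{-1}\circ\varphi_\ell$ is a diffeomorphism of $H$ with $f(o)=o$ and $w\circ f=A^{-1}w$. Choose $j_\nu\to\infty$ with $A^{j_\nu}\to I$, and a path $\sigma$ in $H$ from $o$ to $y$. The paths $A^{-j_\nu}(w\circ\sigma)$ start at $w(o)=0$ and converge uniformly to $w\circ\sigma$. Since $w|_H$ is a local diffeomorphism, for large $\nu$ they have lifts starting at $o$, and these lifts converge uniformly to $\sigma$. By uniqueness of lifts they are the paths $f^{j_\nu}\circ\sigma$. Hence $f^{j_\nu}y\to y$, and
\[
G(\varphi_{j_\nu\ell+t}\,y)=A^{j_\nu}G(\varphi_tf^{j_\nu}y)(A^{j_\nu})^T\longrightarrow G(\varphi_ty)
\]
uniformly for $t\in[0,\ell]$. As $G$ is positive definite, the lemma follows.
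\end{proof}

\begin{Proposition}\label{prop_global}
The map $(s,w)$ is a diffeomorphism from $X$ onto $\R\times\Omega$, where $\Omega\subset\R^m$ is an open $A$-invariant set containing $0$. It carries $d\!\vol$ to a constant multiple of Lebesgue measure.
\end{Proposition}

\begin{proof}
By Theorem \ref{thm_measure} and Lemma \ref{lem_A}, we only need to show that $w$ is injective on $H$. Let $x,y\in H$ with $w(x)=w(y)$. For $\eta\in S$ let $|\eta|$ be its distance from $\xi$, and put $g_\eta=b_\eta-b_\xi$. The function $\eta\mapsto g_\eta(y)-g_\eta(x)$ vanishes at $\xi$ together with its differential. Hence
\[
|g_\eta(y)-g_\eta(x)|\le C_0|\eta|^2,\qquad\eta\in S.
\]
Both $\nabla b_\eta$ and $V$ are unit vectors, so $Vg_\eta=-\frac12|\nabla g_\eta|^2$. With $p=\varphi_{-R}x$ and $q=\varphi_Ry$ we obtain
\begin{equation}\label{eq_pq}
b_\eta(q)-b_\eta(p)=2R+g_\eta(y)-g_\eta(x)-I_R(\eta),
\end{equation}
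where
\[
I_R(\eta)=\frac12\int_0^R\big(|\nabla g_\eta(\varphi_ty)|^2+|\nabla g_\eta(\varphi_{-t}x)|^2\big)\,dt.
\]
The function $I_R(\eta)$ is continuous in $\eta$ and nondecreasing in $R$. We claim that for large $R$,
\begin{equation}\label{eq_IR}
I_R(\eta)>C_0|\eta|^2\qquad\text{for all }\eta\ne\xi.
\end{equation}

Near $\xi$ we have $|\nabla g_\eta|^2=G_{ij}\eta^i\eta^j+O(|\eta|^3)$, locally uniformly on $X$. By Lemma \ref{lem_diverge} there are $R_0,\delta>0$ such that the inequality in \eqref{eq_IR} holds for $0<|\eta|<\delta$ and $R\ge R_0$. By compactness and monotonicity, it now suffices to show that $I_R(\eta)\to\infty$ for each $\eta\neq\xi$.

If $I_R(\eta)$ stays bounded, then $g_\eta(\varphi_ty)\ge-C$ and $g_\eta(\varphi_{-t}x)\le C$ for $t\ge0$. Since $b_\eta$ is $1$-Lipschitz, every $x'\in X$ then satisfies
\[
-C+t-d(x',\varphi_ty)\le b_\eta(x')\le C-t+d(x',\varphi_{-t}x).
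\]
Let $t\to\infty$ and apply Lemma \ref{lem_unique} to $b_\xi$ at $y$ and to $-b_\xi$ at $x$. This gives $|g_\eta|\le C$ on $X$. By Proposition \ref{prop_known} (b), the function $g_\eta$ is constant, so $\eta=\xi$. This proves \eqref{eq_IR}.

Fix such an $R$, and choose $\eta$ so that $\nabla b_\eta(p)$ points along the geodesic from $p$ to $q$. Then
\[
b_\eta(q)-b_\eta(p)=d(p,q)\ge s(q)-s(p)=2R.
\]
By \eqref{eq_pq} and \eqref{eq_IR} this forces $\eta=\xi$. So $p$ and $q$ lie on the same orbit of $\varphi$. That orbit meets $H$ only once, and hence $x=y$.
\end{proof}

\section{Polynomial growth and flatness}\label{sec_proofs}

\begin{proof}[Proof of Theorem \ref{thm_odd}]
Apply Lemma \ref{lem_nash} to $u=p_{t/2}(x,\cdot)$. We have
\[
\|u\|_{L^1}\le1,\qquad \|u\|_{L^2}^2=p_t(x,x),\qquad \|\nabla u\|_{L^2}^2=-\p_tp_t(x,x).
\]
Integration over $x\in D$ gives
\begin{equation}\label{eq_theta}
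\Theta(t)\le Cr^2|\Theta'(t)|+C|\Gamma_r|^{-1},\qquad t>0,\ r\ge1.
\end{equation}
By Theorem \ref{thm_heat}, the positive function $\Theta$ is a finite linear combination of powers of $t$. Thus there are $a,C_1>0$ such that $\Theta(t)\ge t^{-a}$ and $|\Theta'(t)|\le C_1\Theta(t)/t$ for large $t$. Take $t=2CC_1r^2$ in \eqref{eq_theta}, with $r$ large. The first term on the right is then at most $\Theta(t)/2$, so
\[
|\Gamma_r|\le 2C/\Theta(t)\le C'r^{2a}.
\]
By Proposition \ref{prop_known} (c), $M$ is flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_closed}]
Identify $X$ with $\R\times\Omega$ by Proposition \ref{prop_global}. For $R\ge1$ let $\Omega_R=\{w\in\Omega:|w|\le R\}$, and let $v(R)$ be its Lebesgue measure. Then $0<v(R)\le CR^{n-1}$. Consequently there are arbitrarily large $R$ with
\begin{equation}\label{eq_doubling}
v(2R)\le2^nv(R).
\end{equation}

We first estimate the average of $|\nabla w|^2=\tr G$. Write $\zeta=\tr z$. By \eqref{eq_wz} and Lemma \ref{lem_A},
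\[
\int_0^\ell\tr G(s,w)\,ds=\zeta(0,w)-\zeta(\ell,w)=\zeta(0,w)-\zeta(0,A^{-1}w)-\alpha(A^{-1}w).
\]
For $\delta>0$, integrate this over the set of points of $\Omega_R$ at distance at least $\delta$ from $\R^m\setminus\Omega$. This set is compact and $A$-invariant, so the two terms containing $\zeta$ cancel. Letting $\delta\to0$ gives
\[
\int_{\Omega_R}\int_0^\ell\tr G\,ds\,dw\le CR\,v(R).
\]
Since $\tr G$ and $|w|$ are $\gamma$-invariant, the same bound holds with $[0,\ell]$ replaced by any $[j\ell,(j+1)\ell]$.

Choose $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $R$ as in \eqref{eq_doubling} put $u=\chi(s/R)\chi(|w|/R)$. Then
\[
\|u\|_{L^2}^2\ge C^{-1}R\,v(R),\qquad \|\nabla u\|_{L^2}^2\le\frac{C}{R^2}\int_{\Omega_{2R}}\int_{-2R}^{2R}(1+\tr G)\,ds\,dw\le Cv(R).
\]
The support of $u$ has volume at most $CR^n$, so $\|u\|_{L^1}^2\le CR^n\|u\|_{L^2}^2$. Lemma \ref{lem_nash} now yields
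\[
1\le Cr^2R^{-1}+CR^n|\Gamma_r|^{-1},\qquad r\ge1.
\]
Taking $r^2=R/(2C)$ gives $|\Gamma_r|\le C'r^{2n}$ for arbitrarily large $r$. By Proposition \ref{prop_known} (c), $M$ is flat.
\end{proof}

\appendix

\section{Auxiliary proofs}\label{sec_app}

\subsection{Analyticity}

We adapt the argument of DeTurck and Kazdan for Einstein metrics \cite{DK81}.

\begin{proof}[Proof of Proposition \ref{prop_analytic}]
Work in harmonic coordinates near $x_0\in X$, and write $g_{ij}$ for the metric. Choose unit vectors $v_1,\dots,v_{n(n+1)/2}$ at $x_0$ whose tensor squares form a basis of the symmetric $2$-tensors. Let $b_a=b_{v_a}$ and $q_{ai}=\p_ib_a$. Bochner's formula gives
\[
\Ric(\nabla b_a,\nabla b_a)=-|\nabla^2b_a|^2.
\]
Near $x_0$ this linear system for $\Ric$ is invertible. Hence $\Ric_{ij}$ is a real-analytic function of $(g,\p g,q,\p q)$. In harmonic coordinates, $2\Ric_{ij}+g^{kl}\p_k\p_lg_{ij}$ is a real-analytic function of $(g,\p g)$, and $g^{kl}\p_k\p_lb_a=0$. Differentiating the last equation, we arrive at a system
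\[
g^{kl}\p_k\p_lg_{ij}=F_{ij}(g,\p g,q,\p q),\qquad g^{kl}\p_k\p_lq_{ai}=-(\p_ig^{kl})\,\p_kq_{al}
\]
with real-analytic $F_{ij}$. It is elliptic, with scalar principal part. Smooth solutions of such systems are real-analytic \cite{Mo58}. The transition maps between harmonic charts are then harmonic functions for an analytic metric, so they are analytic as well.
\end{proof}

\subsection{The Nash inequality}

\begin{proof}[Proof of Lemma \ref{lem_nash}]
Let $B\subset X$ be a ball whose $\Gamma$-translates cover $X$, and let $\bar u(\gamma)$ be the mean of $u$ over $\gamma B$. Choose a larger ball $B'$ containing $B$ and its images under the generators. The translates of $B'$ have bounded overlap. The Poincar\'e inequalities on $B$ and $B'$ therefore give
\[
\|u\|_{L^2}\le C\big(\|\bar u\|_{\ell^2}+\|\nabla u\|_{L^2}\big),\qquad \|\bar u(\,\cdot\,\sigma)-\bar u\|_{\ell^2}\le C\|\nabla u\|_{L^2}
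\]
for each generator $\sigma$. For $\sigma\in\Gamma_r$ the second estimate holds with $Cr$ in place of $C$. Let $\bar u_r$ be the average of $\bar u(\,\cdot\,\sigma)$ over $\sigma\in\Gamma_r$. Then $\|\bar u-\bar u_r\|_{\ell^2}\le Cr\|\nabla u\|_{L^2}$, and Young's inequality gives
\[
\|\bar u_r\|_{\ell^2}\le|\Gamma_r|^{-1/2}\|\bar u\|_{\ell^1}\le C|\Gamma_r|^{-1/2}\|u\|_{L^1}.
\]
Combining these estimates proves the lemma.
\end{proof}

\end{document}
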